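\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof:}\hspace{0.5em}}{\hfill$\Box$\par\medskip}
\newenvironment{algorithm}{\medskip\par\noindent\refstepcounter{theorem}{\bf Algorithm \thetheorem}\hspace{\labelsep}}{\par\medskip}
\newenvironment{problem}{\medskip\par\noindent\refstepcounter{theorem}{\bf Problem \thetheorem}\hspace{\labelsep}}{\par\medskip}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\title{\Large Decomposition of Polytopes in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
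\maketitle

\begin{abstract}
Gao and Lauder gave a pseudo-polynomial time algorithm for writing an integral polygon as a Minkowski sum of integral polygons, and asked what happens in higher dimensions. We answer this for every fixed dimension $d\ge3$. We first show that deciding decomposability is strongly NP-complete. We then give a deterministic algorithm which decides decomposability of a polytope of volume $V$, and counts its integral summands, in time $2^{O(V^{(d-2)/(d+1)})}$, apart from a factor polynomial in the input length. Under the Exponential Time Hypothesis the exponent is optimal up to a constant factor. The algorithm rests on a sharp bound for the pathwidth of the graph of an integral polytope.
\end{abstract}

\section{Introduction}

By an observation of Ostrowski, a factorization of a multivariate polynomial splits its Newton polytope into a Minkowski sum of integral polytopes. This led Gao and Lauder \cite{GL} to study the complexity of finding such sums. They proved that deciding decomposability of a polygon is NP-complete when coordinates are written in binary, but that one can decide it, and count the summands, in time polynomial in the area. In higher dimensions they gave only a heuristic. They asked whether the problem is then strongly NP-complete, whether it has an algorithm polynomial in the volume, and how all the summands can be found.

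Later work includes further exact and approximate algorithms for polygons \cite{ET,EKT}, and a method for computing all decompositions in any dimension from a polyhedral cone of summands \cite{EKTZ}. There are also new criteria for homothetic indecomposability \cite{PP} and a complete description of the decompositions of $0/1$-polytopes \cite{HPS}. To our knowledge the two complexity questions have remained open. A benchmark comes from Andrews' theorem \cite{And,KS}, which says that an integral $d$-polytope of volume $V$ has $O(V^{(d-1)/(d+1)})$ vertices. A weighted form of it shows that trying all possible edge lengths for a summand takes $2^{O(V^{(d-1)/(d+1)})}$ trials.

We determine the complexity in every fixed dimension $d\ge3$. It is governed by the quantity
\[ W=V^{(d-2)/(d+1)}. \]
We first show that decomposability is strongly NP-complete, already for $d=3$, and that it cannot be decided in time $2^{o(W)}$ unless the Exponential Time Hypothesis fails (Theorem~\ref{thm-hard}). We then decide it, and count all summands, in time $2^{O(W)}$ (Theorem~\ref{thm-alg}); after that the summands can be listed with delay polynomial in $V$. There is no logarithmic gap between the two exponents, and no hypothesis is placed on the shape of the polytope. For $d=2$ we have $W=1$, so the polynomial bound of Gao and Lauder is the first member of this family and, unless P $=$ NP, the only polynomial one.

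The geometric fact behind the algorithm is that the graph of an integral $d$-polytope has pathwidth $O(W)$, which is best possible (Theorem~\ref{thm-pw}). For $d=3$ this order of magnitude follows from Andrews' theorem and planarity. For $d\ge4$ planarity has no substitute, since even simple $4$-polytopes need not have small separators \cite{LZ}, and we use the geometry of numbers instead.

Section~\ref{sec-prel} collects background material. In Section~\ref{sec-wire} we construct polytopes whose decomposability encodes a system of Boolean equations. Section~\ref{sec-decomp} has three parts, giving the lower bound, the pathwidth theorem and the algorithm. Section~\ref{sec-appl} returns to polynomials.

\section{Polytopes and their summands}\label{sec-prel}

\subsection{Background geometry}

The dimension $d\ge3$ is fixed throughout. The constants in $O(\cdot)$, $\ll$ and $\asymp$ depend only on $d$, and logarithms are to base $2$. A polytope is {\em integral} if its vertices lie in $\Z^d$. It is {\em decomposable} if it is the Minkowski sum of two integral polytopes, neither of them a point. For a linear functional $c$, the face of $P$ on which $c$ is largest is written $P^c$, and we say that $c$ {\em exposes} it. A polytope counts as a face of itself.

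We write $\Vol R$ for the normalized volume of an integral polytope $R$, taken with respect to the lattice in its affine hull. This is a positive integer, equal to $1$ for a point. Projection along a nonzero integral vector $z$ is written $\pi_z$, and its target carries the lattice $\pi_z(\Z^d)$. We use the following standard facts; see \cite{Gru,Zie}.

\begin{enumerate}
\item[(G1)] If $R\subseteq R'$ are integral polytopes, of any dimensions, then $\Vol R\le\Vol R'$. Also $|R\cap\Z^d|\le\Vol R+d$.
\item[(G2)] Let $z$ be a primitive vector parallel to $R$, and let the longest chord of $R$ in this direction be a translate of $[0,\lambda z]$. Then $\Vol R\asymp\lambda\Vol\pi_zR$.
\item[(G3)] Let $K=-K$ be a convex body in $\R^m$, $m\le d$, with successive minima $\lambda_1\le\dots\le\lambda_m$. Then $\lambda_1\cdots\lambda_m\vol K\asymp1$ (Minkowski), and $|\rho K\cap\Z^m|\ll\prod_i(1+\rho/\lambda_i)$ for $\rho>0$ (see \cite{Hen}). In particular $|K\cap\Z^m|\ll\vol K$ if $\lambda_m\le1$.
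\item[(G4)] The polar body of such a $K$ has volume $\ll1/\vol K$ (Santal\'o).
\end{enumerate}

\subsection{Relevant computational problems}

\begin{problem}\label{prob-dec}
The input is the vertex list of a $d$-dimensional integral polytope $P\subset\R^d$. Decide whether $P$ is decomposable.
\end{problem}

\begin{problem}\label{prob-all}
For the same input, count and list the integral summands of $P$ up to translation.
\end{problem}

We put $V=\Vol P$ and $W=V^{(d-2)/(d+1)}$. As $d$ is fixed, the faces of $P$ can be computed in polynomial time, and its integral points in time polynomial in $V$ and the input length. The Exponential Time Hypothesis (ETH) states that for some $\delta>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{\delta N})$. It implies that 3-SAT with $N$ clauses cannot be solved in time $2^{o(N)}$ \cite{IPZ}.

\subsection{Some preliminary results}

A {\em summand map} of $P$ is a map $q$ from the vertices of $P$ to $\Z^d$ such that
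\begin{equation}\label{edge}
q(x)-q(x')\in[0,1]\cdot(x-x')\qquad\mbox{for every edge $xx'$ of $P$.}
\end{equation}
The next lemma is the integral form of a theorem of Shephard \cite{She}; see also \cite[Section 2]{HPS}.

\begin{lemma}\label{lem-she}
Integral summands $Q$ of $P$ correspond bijectively to summand maps $q$, by the rule that $Q^c=\{q(x)\}$ whenever $P^c=\{x\}$. The complementary summand corresponds to $x\mapsto x-q(x)$.
\end{lemma}

Since faces of a Minkowski sum are sums of faces, it follows that
\begin{equation}\label{face}
q(x')-q(x)\in F-x\qquad\mbox{whenever $x,x'$ are vertices of a face $F$.}
\end{equation}
We fix a vertex $x_0$ and call $q$ {\em normalized} if $q(x_0)=x_0$. Normalized maps represent the summands up to translation, and by (\ref{face}) they take their values in $P$.

We also need a weighted form of Andrews' theorem. Put $\theta_r=(r-1)/(r+1)$. The proof uses the facet-normal method of \cite{And,KS,BV}, and we claim no novelty for it.

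\begin{lemma}\label{lem-facets}
If $R$ is an integral polytope of dimension $r$, where $2\le r\le d$, then $\sum_F(\Vol F)^{\theta_r}\ll(\Vol R)^{\theta_r}$, the sum being over the facets of $R$.
\end{lemma}

\begin{proof}
We may assume $R\subset\R^r$. Let $a_F$ be the primitive outer normal of $F$, and let $w(a)=\max_Ra-\min_Ra$. Dissecting $R$ into pyramids with apex at its centroid gives
\begin{equation}\label{pyr}
\sum_Fw(a_F)\Vol F\le(r+1)\Vol R .
\end{equation}
Order the facets by increasing $w(a_F)$, and take the longest initial segment whose normals do not span $\R^r$. These facets are all parallel to some primitive vector $z$. If $r=2$ there are at most two of them, and (G1) suffices. If $r\ge3$, they project to distinct facets of $\pi_zR$. The lemma in dimension $r-1$ remains true when $\theta_{r-1}$ is replaced on both sides by the larger exponent $\theta_r$. So, with $\lambda$ as in (G2), these facets contribute
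\[ \ll\lambda^{\theta_r}\sum(\Vol\pi_zF)^{\theta_r}\ll(\lambda\Vol\pi_zR)^{\theta_r}\ll(\Vol R)^{\theta_r}. \]

Let $F_1,\dots,F_N$ be the remaining facets in order. The body $\{a:w(a)\le w(a_{F_i})\}$ is a dilate of the polar of $R-R$. It contains at least $i$ integral points, and its integral points span $\R^r$. By (G3) and (G4), $i\ll w(a_{F_i})^r/\Vol R$. Hence (\ref{pyr}) gives $\sum_ii^{1/r}\Vol F_i\ll(\Vol R)^{1-1/r}$, and in particular $N\ll(\Vol R)^{\theta_r}$. By H\"older's inequality,
\[ \sum_i(\Vol F_i)^{\theta_r}\le\Big(\sum_ii^{1/r}\Vol F_i\Big)^{\theta_r}\Big(\sum_{i\le N}i^{-\frac{r-1}{2r}}\Big)^{\frac2{r+1}}\ll(\Vol R)^{\theta_r(1-1/r)}N^{1/r}, \]
which is $\ll(\Vol R)^{\theta_r}$.
\end{proof}

Let $\sigma(R)$ be the sum of $(\Vol F)^{1/3}$ over the faces $F$ of $R$ of dimension at most two. As $\theta_2=1/3$, induction on the dimension gives the following.

\begin{corollary}\label{cor-sigma}
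If $2\le r\le d$ and $R$ is an integral polytope of dimension at most $r$, then $\sigma(R)\ll(\Vol R)^{\theta_r}$.
\end{corollary}

\section{Indecomposable polytopes from wirings}\label{sec-wire}

Put $k=d-1$. The hyperplanes $x_i\in\Z$ and $x_i-x_j\in\Z$ cut the box $[0,n]^k$ into a triangulation $\T$. Two integral points are adjacent in $\T$ exactly when their difference is plus or minus a nonzero $0/1$ vector.

A {\em wiring} gives each integral point $a$ of the box a weight $\omega_a\in\{1,2,3\}$. Points of weight $3$ are {\em ordinary}, and the others are {\em special}. We require the following.
\begin{enumerate}
\item[(W1)] Every edge of $\T$ between special points is either a {\em wire}, joining points of weights $1$ and $2$, or a side of a {\em clause}, which is a triangle $\{o,o+e_i,o+e_i+e_j\}$ with all weights $1$.
\item[(W2)] Every special point lies on a wire and in the interior of the box.
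\item[(W3)] Clauses are at $\ell_\infty$-distance at least $10$ from each other and from the boundary. No special point outside a clause is adjacent to two of its vertices.
\end{enumerate}
It follows that the clauses are the only triangles with three special vertices. A {\em solution} of the wiring assigns a value $t_v\in\{0,1\}$ to each special point $v$, so that the values sum to $1$ on every wire and on every clause.

We lift the box to $\R^d$ by the height function $f=C_2\varphi+\eta$, where
\[ \varphi(a)=\sum_ia_i^2+\sum_{i<j}(a_i-a_j)^2,\qquad\eta(a)=C_1^{\iota(a)}, \]
and $\iota$ numbers the residue classes of $\Z^k$ modulo $3$ by distinct positive integers. Here $C_1$ is a large integer, and $C_2$ is a much larger one, both depending only on $d$. We identify $a$ with $(a,f(a))$. Let $A$ be the set of lifted points and $\Delta=\conv A$.
\begin{enumerate}
\item[(L1)] The lower faces of $\Delta$ are the lifted simplices of $\T$.
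\item[(L2)] A subset of $\Z^k$ of $\ell_\infty$-diameter at most $2$, on which $f$ agrees with an affine function, is affinely independent.
\end{enumerate}
For (L1), interpolate each square in $\varphi$ linearly between consecutive integers. This gives a convex function whose domains of linearity are the simplices of $\T$, and its strict convexity across each wall survives the perturbation $\eta/C_2$. For (L2), a dependent set would carry a nonzero affine dependence $\mu$ with bounded integer coefficients. Its points have distinct residues, so $\sum\mu_a\eta(a)\ne0$ for large $C_1$, and then $\sum\mu_af(a)\ne0$ for large $C_2$.

Note also that a nonzero functional which attains its maximum over $\Delta$ at a special point has negative last coordinate. In particular the edges of $\Delta$ at a special point are its edges in $\T$.

For nonnegative integer weights $\omega$ and a positive integer $j$, put
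\[ P(\omega,j)=\Big\{\sum_{a\in A}\beta_aa\ :\ 0\le\beta_a\le\omega_a,\ \sum_a\beta_a=j\Big\}. \]
This is a weighted version of the $j$-set polytope of \cite{EVW}. A functional $c$ is maximized over it greedily: take the points in decreasing order of $c$, each with its full weight, until the total reaches $j$. The points tied at the last level may share what remains in any way their weights allow. In particular $P(\omega,j)$ is integral.

In the next proof we pass information across triangular and parallelogram faces, a device that goes back to Shephard \cite{She} and is developed systematically in \cite{PP}.

\begin{theorem}\label{thm-wire}
For any wiring $\omega$, the polytope $P=P(\omega,3)$ is decomposable if and only if the wiring has a solution.
\end{theorem}

\begin{proof}
Suppose $t$ is a solution. Let $\omega'$ equal $t$ on special points and $1$ on ordinary points, and let $\omega''=\omega-\omega'$. Call wires, clauses and ordinary singletons {\em tight}. On a tight set the total weights under $\omega,\omega',\omega''$ are $3,1,2$. Let $S\subseteq A$ be connected in the graph of $\Delta$. By (W1)--(W3), $S$ lies in a tight set if $\omega(S)\le3$, and contains one if $\omega(S)\ge3$. In both cases
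\[ \min(3,\omega(S))=\min(1,\omega'(S))+\min(2,\omega''(S)). \]
When $A$ is ordered by a generic functional, every initial segment is connected. The greedy rule therefore gives $P=P(\omega',1)+P(\omega'',2)$, and neither summand is a point.

Conversely, let $q$ be the summand map of a summand $Q$ in a proper decomposition. For a special point $v$ and a neighbour $a$, write $[v,a]=\omega_vv+(3-\omega_v)a$. Call a special point {\em free} if it is in no clause.

\smallskip
{\em Step 1: caps.} Let $v$ be free. We claim that there are a scalar $p_v$ and a vector $\tau_v$ with
\begin{equation}\label{cap}
q([v,a])=p_va+\tau_v\qquad\mbox{for all neighbours $a$ of $v$.}
\end{equation}
Consider the facets $F$ of $\conv(A\setminus\{v\})$ that are strictly visible from $v$. Their vertices are exactly the neighbours of $v$, and they are $k$-simplices by (L2). They are connected through ridges, since they form an initial segment of a line shelling \cite[Section 8.2]{Zie}. Every neighbour of $v$ has weight at least $3-\omega_v$, so $\omega_vv+(3-\omega_v)F$ is a face of $P$. On a face that is a simplex, (\ref{edge}) forces $q$ to be a scalar multiple of the identity plus a constant. Two such maps that agree on an edge are equal, and each ridge contains an edge because $k\ge2$. This proves (\ref{cap}).

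\smallskip
{\em Step 2: one number for each special point.} If $v$ is special and $b$ is an ordinary neighbour, then $3b$ and $[v,b]$ span an edge of $P$. As $v-b$ is primitive,
\[ q([v,b])=q(3b)+t_{v,b}(v-b)\qquad\mbox{for an integer $0\le t_{v,b}\le\omega_v$.} \]
Now let $b,b'$ be ordinary and $v,w$ special. A triangle $vbb'$ of $\T$ yields a trapezoidal face with vertices $3b,3b',[v,b'],[v,b]$, whence $t_{v,b}=t_{v,b'}$. A triangle $vwb$ yields a parallelogram. Three of its vertices are $3b,[v,b],[w,b]$, and at the fourth we get
\begin{equation}\label{par}
q\big(\omega_vv+\omega_ww+(3-\omega_v-\omega_w)b\big)=q(3b)+t_{v,b}(v-b)+t_{w,b}(w-b).
\end{equation}
If $v$ is free, then $vw$ is a wire and this fourth vertex is $[v,w]$. Comparing with (\ref{cap}) then gives $t_{w,b}=p_v$.

Fix a special point $w$, and delete the clause vertices from the graph of its link in $\T$. This removes at most one vertex, or two adjacent ones. What remains is connected, since the link is a hexagon for $k=2$ and is $3$-connected for $k\ge3$ by Balinski's theorem. Each remaining edge has an ordinary end. Label an ordinary vertex $b$ by $t_{w,b}$ and a free vertex $v$ by $p_v$. Adjacent labels agree, so all labels have a common value $t_w$. In particular
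\begin{equation}\label{tp}
t_w=p_v\qquad\mbox{for every wire $vw$ with $v$ free.}
\end{equation}

\smallskip
{\em Step 3: the ordinary points move together.} For free $v$ put $\psi_v(a)=(p_v+t_v)a+\tau_v-t_vv$. Then $q(3b)=\psi_v(b)$ for all ordinary neighbours $b$ of $v$. If $v,w$ are adjacent free points, then $p_v+t_v=p_w+t_w$ by (\ref{tp}). They also have a common ordinary neighbour, so $\psi_v=\psi_w$.

To each triangle of $\T$ with no clause vertex we attach a map $\psi(a)=\nu a+\tau$ satisfying $q(3b)=\psi(b)$ at its ordinary vertices. If the triangle contains a free point $v$ we take $\psi_v$. Otherwise three times the triangle is a face of $P$, and this determines $\psi$. Triangles sharing an edge receive the same map, because the edge either has a free end or has two ordinary ends. By (W3), the unit cubes with no clause vertex are connected through facets and cover all the points outside the clauses. So all the maps coincide.

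After translating $Q$ we thus have $q(3b)=\nu b$ for every ordinary $b$. An edge of $\T$ with ordinary ends shows that $\nu\in\{0,1,2,3\}$. Every wire $vw$ has a free end, so (\ref{tp}) gives $t_v+t_w=\nu$.

\smallskip
{\em Step 4: clauses.} Let $\{v,w,z\}$ be a clause. We need distinct ordinary points $b,b'$ such that $vwb$ and $wzb'$ are triangles of $\T$, and such that $v+w+z$ is joined by edges of $P$ to $v+w+b$ and to $w+z+b'$.

If $k\ge3$, take two tetrahedra $vwzb$ and $vwzb'$ of $\T$. A functional exposing the first can be perturbed so that $v,w$ come first and $z,b$ tie for third place. It then exposes the first required edge, and the second is found in the same way. If $k=2$, take the points whose positions in the plane are $v+w-z$ and $w+z-v$. The form $\varphi$ makes $\T$ equilateral. The points nearest to the midpoint of $vw$ are $v,w$, followed by $z,b$, with all others strictly farther. This gives the required functional when $\eta=0$, and for large $C_2$ a small adjustment restores the tie between $z$ and $b$. The second edge is symmetric. In both cases $b,b'$ are ordinary by (W3).

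The points $v,z,b,b'$ are neighbours of $w$, and the projections of $v,z,b$ to $\R^k$ are not collinear. By (L2) the four lifted points are affinely independent. Put $E=\nu-t_v-t_w-t_z$. Applying (\ref{par}) and then (\ref{edge}) along each of the two edges gives
\[ q(v+w+z)-t_vv-t_ww-t_zz=Eb+\alpha(z-b)=Eb'+\alpha'(v-b') \]
for some reals $\alpha,\alpha'$. Affine independence forces $\alpha=E=0$.

\smallskip
{\em Step 5.} Suppose $\nu=0$. A generic functional with positive last coordinate exposes an ordinary point of $\Delta$, so its maximum on $Q$ is $0$. Hence $Q$ lies in the downward vertical ray from the origin. Some functional with negative last coordinate also exposes an ordinary point, and so $Q=\{0\}$, a contradiction. Applying this to the complementary summand excludes $\nu=3$. After exchanging the summands if necessary, $\nu=1$. The nonnegative integers $t_v$ then sum to $1$ on each wire and each clause, so they form a solution.
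\end{proof}

\section{Decomposing polytopes}\label{sec-decomp}

\subsection{The lower bound}

An instance of {\sc 1-in-3} is a list of $N$ equations $x+y+z=1$ in $0/1$ variables, with repetitions allowed. The negation $\bar x$ of a variable is available through the equations $x+\bar x+g=1$ and $g+g+g'=1$ with new variables $g,g'$. A disjunction $x\vee y\vee z$ can then be expressed as $\bar x+a+b=b+y+c=c+e+\bar z=1$ with new variables $a,b,c,e$. This is a linear-size reduction from 3-SAT (compare \cite{Sch}). So {\sc 1-in-3} is NP-complete, and under ETH it cannot be solved in time $2^{o(N)}$.

We lay out an instance by routing in a mesh, as is done for other geometric problems in \cite{MS,BBKMZ}. Crossings are removed in the manner of \cite{Lic}.

\begin{lemma}\label{lem-layout}
From an instance of {\sc 1-in-3} with $N$ equations one can construct in polynomial time a wiring with $n\ll N^{1/(d-2)}$ which has a solution if and only if the instance does.
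\end{lemma}

\begin{proof}
Consider the system
\[
\begin{array}{lll}
p_1+p_2+\bar x=1,\quad & p_2+p_3+y'=1,\quad & p_1+p_2+s=1,\\
p_3+p_4+x'=1, & p_4+p_1+\bar y=1, & p_3+p_4+\bar s=1.
\end{array}
\]
The last column says that exactly one $p_i$ is $1$. The other equations then say that $x=x'=p_1+p_2$ and $y=y'=p_1+p_4$, and all four values of $(x,y)$ occur. In the incidence graph those four equations form a cycle with the $p_i$, and the last column fits inside it. So the graph is planar, negations included, with $x,y',x',y$ on the outer face in this order. We call this system a {\em crossover}.

Let $r$ be the least multiple of $3$ with $r^{k-1}\ge3N$. Through each point of the mesh $\{1,\dots,r\}^{k-1}$ run a {\em track} in the direction $e_k$. Place the $3N$ occurrences of variables along a Hamiltonian path of the mesh, those of each variable being consecutive, and give any unused track a dummy variable. Join consecutive tracks of the same variable by {\em rungs}, using one level for the even edges of the path and another for the odd edges.

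Any permutation of the mesh is a product of $O(r)$ rounds of swaps along disjoint edges, and these can be found in polynomial time \cite{ACG}. Use one level for each round and a crossover for each swap, so as to bring the three occurrences in each equation to consecutive positions on a line parallel to $e_1$. At the last level, attach them to that equation. The resulting system is equivalent to the given one. It consists of straight tracks and three kinds of fixed planar pieces, and each piece lies in the plane of its tracks.

It remains to draw the pieces in $\T$, which induces the triangular lattice on each plane spanned by two directions $e_i,e_j$. Represent each equation by a clause. Represent each variable by a tree of maximum degree $3$, with a leaf at a clause vertex for each occurrence. Enlarge the whole picture by a large even constant. Leave each branch point in the directions $-e_i$, $-e_j$, $e_i+e_j$, and leave the vertices $o$, $o+e_i$, $o+e_i+e_j$ of each clause in these three directions respectively. Continue the rays by shortest lattice paths inside well separated corridors. Then $\T$ has no edges between the chosen points other than those of the drawing.

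A path can be lengthened by one, keeping this property, by replacing four steps $e_i$ in a long straight stretch with the steps $e_i,\ e_i+e_j,\ e_i,\ -e_j,\ e_i$. So we may assume that all paths between branch points, clause vertices and ends of track segments have even length. Give these points weight $1$, alternate the weights $1$ and $2$ along the paths, and give all other points weight $3$. This is a wiring in a box of side $O(r)$. In a solution, the points of weight $1$ representing a variable all carry one value and those of weight $2$ carry its negation. The lemma follows, as $k-1=d-2$.
\end{proof}

\begin{theorem}\label{thm-hard}
For every fixed $d\ge3$, Problem~\ref{prob-dec} is NP-complete, even when coordinates are written in unary. Unless ETH fails, it cannot be solved in time $2^{o(W)}$ times a polynomial in the input length.
\end{theorem}

\begin{proof}
A normalized summand map other than the constant map and the identity certifies decomposability, so the problem is in NP. Given an instance of {\sc 1-in-3}, form the wiring of Lemma~\ref{lem-layout} and the $d$-polytope $P=P(\omega,3)$. It is the convex hull of the sums of three points of $A$ that respect the weights, so its vertices can be found in polynomial time. By Theorem~\ref{thm-wire} it is decomposable exactly when the instance has a solution. Finally $P\subseteq[0,3n]^{d-1}\times[0,O(n^2)]$. Thus the coordinates are polynomially bounded, $V\ll n^{d+1}$, and $W\ll n^{d-2}\ll N$.
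\end{proof}

\subsection{Cutting the normal fan}

Let $P\subset\R^d$ now be any $d$-dimensional integral polytope. A {\em path decomposition} of a graph is a sequence of vertex sets, called {\em bags}, such that every vertex and every edge lies in some bag and the bags containing a given vertex are consecutive.

Small bags alone would leave a factor $\log V$ in the exponent of the running time, since each vertex has many possible images under $q$. We therefore measure bags differently. A set $S$ of vertices has {\em cost} at most $\gamma$ if we can list at most $2^\gamma$ maps $S\to\Z^d$ among which are the restrictions of all normalized summand maps. The listing must take time polynomial in $V$ and the input length per map. Cost bounds pass to subsets and add under unions.

Let $\Gamma$ be an open convex rational polyhedral cone of functionals, possibly the whole dual space. Let $G(\Gamma)$ be the graph formed by the vertices and edges of $P$ exposed by members of $\Gamma$. For a nonzero $u\in\Z^d$ put $u^\perp=\{c:c(u)=0\}$. Let $S(\Gamma,u)$ be the set of vertices of those faces $P^c$, $c\in\Gamma\cap u^\perp$, which are points or edges parallel to $u$.

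\begin{lemma}\label{lem-glue}
Let $\Gamma_1,\Gamma_2,\dots$ be the components of $\Gamma\setminus\bigcup_{i=1}^Nu_i^\perp$, and let $S=\bigcup_iS(\Gamma,u_i)$. Concatenating path decompositions of the graphs $G(\Gamma_j)$, and adding $S$ to every bag, gives a path decomposition of $G(\Gamma)$.
\end{lemma}

\begin{proof}
The members of $\Gamma$ exposing a given vertex form a convex set. If the vertex is not in $S$, this set misses every $u_i^\perp$, so the vertex lies in exactly one $G(\Gamma_j)$. The members of $\Gamma$ exposing a given edge form an open subset of the hyperplane orthogonal to it. So either the edge lies in some $G(\Gamma_j)$, or it is parallel to some $u_i$, and then both its ends are in $S$.
\end{proof}

Let $\Lambda(\Gamma)$ be the set of integral points on the faces $P^c$ with $c\in\Gamma$. For a rational subspace $L$, the {\em $L$-layers} are the convex hulls of the nonempty sets $\Lambda(\Gamma)\cap(p+L)$. For a nonzero $u\in L\cap\Z^d$ define
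\[ \beta(\Gamma,L,u)=\sum_R\#\{\mbox{vertices of }\pi_uR\}+\sum_F\log|F\cap\Z^d|. \]
Here $R$ runs over the $L$-layers. The second sum is over the faces $F=P^c$, $c\in\Gamma\cap u^\perp$, that lie in a translate of $L$ and have $\dim\pi_uF=1$. Each such $F$ is a face of the layer containing it.

\begin{lemma}\label{lem-cost}
The set $S(\Gamma,u)$ has size at most $2\beta$ and cost at most $2\beta+2\log(V+d)$, where $\beta=\beta(\Gamma,L,u)$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_u$. Let $H$ be the graph of the vertices and edges of $\pi P$ exposed by members of $\Gamma\cap u^\perp$; we may assume it is nonempty. Moving along a generic segment in $\Gamma\cap u^\perp$ shows that $H$ is connected. The face of $P$ over a vertex $y$ of $H$ has a top point $y^+$ and a bottom point $y^-$ in the direction $u$, and these points make up $S(\Gamma,u)$.

Let $Y$ be the set of all vertices of the projected layers. Suppose that $c\in\Gamma\cap u^\perp$ and $p\in P^c\cap\Z^d$, and that $\pi P^c$ meets $\pi(p+L)$ only in $\pi p$. Then $c$ exposes $\pi p$ in its projected layer, so $\pi p\in Y$. In particular all vertices of $H$ lie in $Y$, which bounds the size.

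Choose a rooted spanning tree of $H$. At the root $y$ there are at most $V+d$ possibilities for $q(y^+)$. Let $yy'$ be an edge of the tree, and let $F$ be the face of $P$ over it. If $F$ lies in a translate of $L$, then by (\ref{face}) there are at most $|F\cap\Z^d|$ possibilities for $q(y'^+)-q(y^+)$.

Otherwise $yy'$ is not parallel to $\pi L$. The upper boundary of $F$ is a path of edges of $P$ from $y^+$ to $y'^+$, of lattice lengths $n_1,\dots,n_j$ say. By (\ref{edge}) there are at most $\prod(n_i+1)\le2^{\sum n_i}$ possibilities for the difference. The $\sum n_i-1$ integral points inside this path project to distinct points of $Y$ in the relative interior of $yy'$. The tree has fewer edges than $H$ has vertices, so the numbers $\sum n_i$ total at most $|Y|$ over all tree edges of this kind.

The top points therefore have cost at most $\beta+\log(V+d)$, and the same holds for the bottom points.
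\end{proof}

The $2$-faces parallel to $u$ can make $\beta$ large. The next lemma lets us control them by averaging over $u$.

\begin{lemma}\label{lem-avg}
Let $K=-K$ be an $m$-dimensional integral polytope in $\R^m$, $3\le m\le d$, with norm $\|\cdot\|$. Suppose that $\Vol K=\ell^{m+1}$ and $\lambda_m\le1/\ell$. Let $U$ be a set of nonzero integral vectors of norm $O(1/\ell)$, and let $R\subseteq K$ be an integral polytope. If $T_F$ denotes the number of vectors in $U$ parallel to $F$, then
\[ \sum_FT_F(\Vol F)^{1/30}\ll\ell^{m-1}, \]
the sum being over the $2$-faces of $R$.
\end{lemma}

\begin{proof}
Let $z_F$ be a shortest nonzero integral vector parallel to $F$, and put $s_F=\ell\|z_F\|$. By (G3), $T_F\le|U|\ll\ell$ and $T_F\ll(1+1/s_F)^2$. Corollary~\ref{cor-sigma} gives $\sigma(R)\ll\ell^{m-1}$, which deals with the faces having $s_F>1$.

Now fix $s=2^{-j}\le1$ and consider only the faces with $s/2<s_F\le s$. There are at most two primitive vectors of norm at most $s/\ell$ if $s/\ell<\lambda_2$. Otherwise, by (G3), their number is
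\[ \ll\frac s{\ell\lambda_1}\cdot\frac s{\ell\lambda_2}\prod_{i\ge3}\frac1{\ell\lambda_i}\ll s^2\ell . \]
For each such vector $z$, the $2$-faces parallel to $z$ project to distinct edges of $\pi_zR$. By Corollary~\ref{cor-sigma}, (G1) and (G2), there are
\[ \ll(\Vol\pi_zK)^{(m-2)/m}\ll(\ell^ms)^{(m-2)/m}\le\ell^{m-2}s^{1/3} \]
of them. Hence
\[ \sum T_F\ll\min(\ell,s^{-2})(1+s^2\ell)\,\ell^{m-2}s^{1/3}\ll\ell^{m-1}s^{1/3}. \]
We also have $\sum T_F(\Vol F)^{1/3}\ll s^{-2}\sigma(R)\ll s^{-2}\ell^{m-1}$. H\"older's inequality, with weights $9/10$ and $1/10$, gives $\sum T_F(\Vol F)^{1/30}\ll\ell^{m-1}s^{1/10}$. Summing over $j$ completes the proof.
\end{proof}

\begin{theorem}\label{thm-pw}
The graph of $P$ has a path decomposition in which every bag has size $O(W)$ and cost $O(W)$. It can be constructed in time polynomial in $V$ and the input length.
\end{theorem}

\begin{proof}
A {\em state} is a pair $(\Gamma,K)$, where $\Gamma$ is a cone as above and $K=-K$ is an integral polytope whose span $L$ has dimension $m\ge3$. We require that
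\begin{equation}\label{state}
p,p'\in\Lambda(\Gamma)\ \mbox{ and }\ p-p'\in L\quad\Longrightarrow\quad p-p'\in K.
\end{equation}
Thus each $L$-layer lies in an integral translate of $K$. Let $M$ be the number of $L$-layers, and put
\[ \ell=(\Vol K)^{1/(m+1)}\ge1,\qquad\Phi=M\ell^{m-2}. \]
Let $\|\cdot\|$ be the norm of $K$ on $L$, and let $b_1,\dots,b_m$ be independent integral vectors attaining the successive minima $\lambda_1\le\dots\le\lambda_m\le1$. We start with the whole dual space and $K=P-P$, so that $M=1$ and $\Phi\ll W$. We construct a path decomposition of $G(\Gamma)$ recursively.

\smallskip
{\em Case 1: $\lambda_m\le1/(2m\ell)$.} We cut $\Gamma$ by boundedly many hyperplanes. Put $\varepsilon=1/(10m)$, and choose $N=O(1)$ points $y_i\in2K$ such that every point of $2K$ is within distance $\varepsilon$ of one of them. Let
\[ U_i=\{u\in L\cap\Z^d\ :\ u\ne0,\ \|\varepsilon\ell u-y_i\|\le\varepsilon\}. \]
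These are the nonzero integral points in a ball of radius $1/\ell$, and they have norm $O(1/\ell)$. Every point of $L$ is within $m\lambda_m/2\le1/(4\ell)$ of an integral point. So the ball contains at least two integral points, and comparing volumes gives $|U_i|\gg\ell^{-m}\Vol K=\ell$.

For $u\in U_i$, the first sum in $\beta(\Gamma,L,u)$, together with the terms of the second in which $F$ is an edge, is
\[ \ll\sum_R\sigma(\pi_uR)\ll M(\Vol\pi_uK)^{(m-2)/m}\ll M\ell^{m-2}=\Phi, \]
by Corollary~\ref{cor-sigma}, (G1) and (G2). The other terms come from $2$-faces of layers that are parallel to $u$, and each is $\ll(\Vol F)^{1/30}$. By Lemma~\ref{lem-avg}, applied to each layer, their sum has average $\ll M\ell^{m-1}/|U_i|\ll\Phi$ over $U_i$. So we can choose $u_i\in U_i$ with $\beta(\Gamma,L,u_i)\ll\Phi$. We apply Lemma~\ref{lem-glue} with these vectors.

Let $\Gamma'$ be one of the resulting cones. No member of $\Gamma'$ vanishes on $L$. Fix $c_0\in\Gamma'$ with $\max_Kc_0=1$. We claim that $|c_0(v)|\le5\varepsilon$ whenever $v=p-p'\in L$ with $p,p'\in\Lambda(\Gamma')$. Choose $c\in\Gamma'$ with $p'\in P^c$ and $\max_Kc=1$, and choose $v_1\in K$ with $c(v_1)=1$. Then $c(v)\le0$ and $v-3\varepsilon v_1\in2K$. For some $i$,
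\[ \|\varepsilon\ell u_i-(v-3\varepsilon v_1)\|\le2\varepsilon . \]
Hence $c(u_i)<0$. As $c$ and $c_0$ lie on the same side of $u_i^\perp$, also $c_0(u_i)<0$, and therefore $c_0(v)<5\varepsilon$. Exchanging $p$ and $p'$ proves the claim.

Let $K'$ be the convex hull of the integral points of $K$ with $|c_0|\le5\varepsilon=1/(2m)$. It contains $b_1,\dots,b_m$, so it spans $L$, and $(\Gamma',K')$ is a state. Among the sections of $K$ by level sets of $c_0$ the central one is largest, and $K$ contains a bipyramid over it reaching the levels $\pm1$. It follows that $\Vol K'\le\frac12\Vol K$. The number of layers does not increase, so $\Phi'\le2^{-1/4}\Phi$.

\smallskip
In the other two cases $\lambda_m>1/(2m\ell)$. Let $L'$ be the span of $b_1,\dots,b_{m-1}$. Let $a$ be a primitive functional on $L\cap\Z^d$ with kernel $L'$, and put $w=\max_Ka\ge1$. By (G3), $\vol(K\cap L')\gg\lambda_m\vol K$. The pyramid over $K\cap L'$ shows that $w\vol(K\cap L')\ll\vol K$. Hence $w\ll1/\lambda_m\ll\ell$. By (\ref{state}) the number of $L'$-layers is
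\[ M'\le(w+1)M\ll M\ell . \]

{\em Case 2: $\lambda_m>1/(2m\ell)$ and $m\ge4$.} We make no cut, but pass to the state $(\Gamma,K')$ with $K'=\conv(K\cap L'\cap\Z^d)$. This has dimension $m-1$, and $w\Vol K'\le\Vol K$. Therefore
\[ \Phi'=M'(\Vol K')^{\frac{m-3}m}\le2Mw^{3/m}\ell^{\frac{(m+1)(m-3)}m}\ll M\ell^{m-2}=\Phi . \]

{\em Case 3: $\lambda_m>1/(2m\ell)$ and $m=3$.} Now $L'$ is a plane and $\Phi=M\ell$. We claim that $\beta(\Gamma,L',u)\ll\Phi$ for every nonzero $u\in L'\cap\Z^d$. The first sum is at most $2M'\ll\Phi$. If $F=P^c$ occurs in the second sum, then $c$ vanishes on $L'$, so its restriction to $L$ is a multiple of $a$. Thus $F$ is one of $R^a$, $R^{-a}$, $R$ for some $L$-layer $R$. The second sum is therefore at most $3M\log(\Vol K+d)\ll\Phi$.

Apply Lemma~\ref{lem-glue} with the single vector $b_1$, and let $\Gamma'$ be a resulting cone. We finish by sweeping through it. For each vertex $x$ of $G(\Gamma')$, the set
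\[ I(x)=\{c(b_2)/c(b_1)\ :\ c\in\Gamma',\ P^c=\{x\}\} \]
is an open interval. If $xx'$ is an edge of $G(\Gamma')$, the closures of $I(x)$ and $I(x')$ meet. The endpoints of all these intervals cut $\R$ into open intervals. Choose a rational number in each, say $\xi_1<\xi_2<\cdots$, and put $B_j=\{x:\xi_j\in I(x)\}$. Then the sets $B_j\cup B_{j+1}$ form a path decomposition of $G(\Gamma')$; if there is only one $\xi_j$, we use the single bag $B_1$. Each $B_j$ lies in $S(\Gamma,u)$ for an integral multiple $u$ of $b_2-\xi_jb_1$.

\smallskip
Along any branch of the recursion, Case 2 occurs at most $d-3$ times. Case 1 occurs $O(\log2V)$ times, because it halves $\Vol K$, which never increases. The values of $\Phi$ decrease geometrically between occurrences of Case 2, so their sum along the branch is $O(W)$. Each bag lies in the union of $O(1)$ sets $S(\Gamma,u)$ for each state on one branch. By Lemma~\ref{lem-cost} its size is $O(W)$ and its cost is $O(W+\log^22V)=O(W)$.

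The recursion has bounded branching, so it visits $V^{O(1)}$ states. The vectors $b_i$ and $u_i$ are found by exhaustive search among the integral points of a fixed multiple of $P-P$. The $y_i$ can be picked greedily from a fixed refinement of the lattice, since $\lambda_m\le1$. All other steps are linear programming and convex hull computations in fixed dimension.
\end{proof}

\noindent{\bf Remark}. The bound on the size of the bags is sharp unconditionally. The polytope $\Delta$ of Section~\ref{sec-wire} has volume $O(n^{d+1})$. Its graph contains the $(d-1)$-dimensional grid of side $n$, which has pathwidth $\gg n^{d-2}$.

\subsection{The algorithm}

Gao and Lauder \cite{GL} decompose a polygon by dynamic programming along its boundary. We do the same along the bags of Theorem~\ref{thm-pw}.

\begin{algorithm}\label{alg}
{\bf (Summands)}\\
{\it Input:} The vertices of a $d$-dimensional integral polytope $P\subset\R^d$.\\
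{\it Output:} The number of integral summands of $P$ up to translation, and a table from which they can be recovered.

\smallskip\noindent{\it Step 1:} Construct the bags $X_1,\dots,X_h$ of Theorem~\ref{thm-pw}. For each $i$, form the list $\mathcal L_i$ of maps $X_i\to\Z^d$ given by its cost bound, without repetitions.

\smallskip\noindent{\it Step 2:} Delete from $\mathcal L_i$ every map that violates (\ref{edge}) on an edge inside $X_i$. If $x_0\in X_i$, also delete every map that does not fix $x_0$.

\smallskip\noindent{\it Step 3:} Set $n_1(g)=1$ for $g\in\mathcal L_1$. For $i=2,\dots,h$ and $g\in\mathcal L_i$, let $n_i(g)$ be the sum of $n_{i-1}(g')$ over those $g'\in\mathcal L_{i-1}$ that agree with $g$ on $X_{i-1}\cap X_i$. Store pointers from $g$ to all such $g'$ with $n_{i-1}(g')>0$.

\smallskip\noindent{\it Step 4:} Return $\sum_{g\in\mathcal L_h}n_h(g)$ and the pointers. Report ``Decomposable'' if this number exceeds $2$, and ``Indecomposable'' otherwise.
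\end{algorithm}

\begin{theorem}\label{thm-alg}
For every fixed $d\ge3$, Algorithm~\ref{alg} decides decomposability and counts the integral summands of $P$ in time
\[ 2^{O(V^{(d-2)/(d+1)})} \]
times a polynomial in the input length. The summands can then be listed without repetition, with delay polynomial in $V$ and the input length.
\end{theorem}

\begin{proof}
The algorithm counts the sequences $(g_1,\dots,g_h)$, $g_i\in\mathcal L_i$, in which consecutive maps agree on their common domain. The bags containing a vertex are consecutive, so such a sequence defines a single map $q$ on the vertices of $P$. Every edge lies in a bag, so $q$ is a normalized summand map. Conversely, every normalized summand map restricts to such a sequence. By Lemma~\ref{lem-she} the count is correct, and exactly two of the summands are trivial.

Each list has $2^{O(W)}$ entries, and $h\le(2V)^{O(1)}\le2^{O(W)}$. The counters have $2^{O(W)}$ bits at most. This gives the running time. A depth-first search along the pointers, started from the $g\in\mathcal L_h$ with $n_h(g)>0$, meets no dead ends and produces each sequence once.
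\end{proof}

\section{Applications to polynomials}\label{sec-appl}

Let $f$ be a polynomial in $d$ variables with $d$-dimensional Newton polytope $P$. Newton polytopes add under multiplication, so the Newton polytope of any factor of $f$, over any extension field, is a translate of a summand listed by Algorithm~\ref{alg}. If $P$ is indecomposable and no variable divides $f$, then $f$ is absolutely irreducible. Unlike the projection heuristic of \cite{GL}, the algorithm always recognizes when this criterion applies.

Gao and Lauder also asked for an indecomposable polytope whose planar shadows are all decomposable, so that their heuristic never succeeds. The cross-polytope $\conv(\pm e_1,\dots,\pm e_d)$, $d\ge3$, is a simple example. It is indecomposable because its facets are simplices and its edges are primitive. Any image of it in $\R^2$ under an integral linear map is symmetric about the origin. Unless that image is a point, it is a sum of two or more integral segments.

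Conversely, if $P$ lies in the nonnegative orthant and has a proper decomposition, the summands can be translated into that orthant. Then $P$ is the Newton polytope of a product of two polynomials that are not monomials. Theorem~\ref{thm-hard} therefore has the following consequence.

\begin{corollary}
Fix $d\ge3$. Given a polynomial $f$ in $d$ variables in dense representation, it is NP-complete to decide whether some product of two non-monomial polynomials has the same Newton polytope as $f$.
\end{corollary}

Absolute irreducibility of a dense rational polynomial in a fixed number of variables can be tested in polynomial time \cite{Kal}. So from three variables on, and unless P $=$ NP, applying the polytope criterion exactly is harder in the worst case than testing irreducibility itself.

\section{Conclusion}

Deciding integral decomposability is possible in pseudo-polynomial time in the plane, and is strongly NP-complete in every higher dimension. For each fixed $d\ge3$ its complexity in terms of the volume is $2^{\Theta(V^{(d-2)/(d+1)})}$. The upper bound is unconditional and extends to counting, while the lower bound assumes ETH. We have not tried to optimize the constants in the exponent, and the upper bound says nothing useful when $d$ is part of the input. The question in \cite{GL} about the complexity of deciding reducibility of sparse polynomials is not addressed here.

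\end{document}
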